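\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Ri}{R^{\mathrm{in}}}
\newcommand{\Ro}{R^{\mathrm{out}}}

\begin{document}

\title[Embedded and exotic self-similar solutions]{Embedded and exotic self-similar solutions \\ to the curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all embedded self-similar solutions to the curve shortening flow in the plane and count the double points of every curve which rotates and shrinks. We also prove that the exotic space curves anticipated by Altschuler, Altschuler, Angenent and Wu exist.
\end{abstract}

\maketitle

\section{Introduction}

The complete immersed plane curves which move self-similarly under the curve shortening flow were classified by Halldorsson in \cite{hal}. For all but one of his families it is known which members are embedded. The lines, the Grim Reaper, and the curves which expand, rotate, or do both are properly embedded \cite{hal}. Among the purely shrinking curves of Abresch and Langer \cite{al}, only the lines and the circle are embedded.

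The remaining curves rotate and shrink. They solve
\begin{equation}
\label{soliton}
A\langle X,T\rangle+B\langle X,N\rangle=k,\qquad A\neq0,\quad B<0.
\end{equation}
One end of such a curve wraps around the circle of radius $1/\sqrt{-B}$. The other end either does the same or goes to infinity, and in the latter case the curve is called a comet spiral. Some of the curves drawn in \cite{hal} have loops, while others seem to have none. The captions of Figures 15 and 17 there ask whether two of them are embedded.

Which of these curves are embedded, and how many double points do the others have? We answer both questions for all values of the parameters. After scaling and reflecting, we have $B=-1$ and $A=\omega$, where $\omega=|A/B|$, and the limiting circle is the unit circle $S$. Let $\Gamma_R$ be the solution which is tangent to the circle of radius $R\neq1$ about the origin, and let $\Gamma_0$ be the solution through the origin. There is a constant $\omega_*$ with $4<\omega_*\le 4.2$ such that, up to rotation, the embedded solutions other than $S$ are exactly the following.

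\begin{description}
\item[Slow rotation, $\omega<2\sqrt2$] None. Every curve has infinitely many double points.
\item[Intermediate rotation, $2\sqrt2\le\omega<\omega_*$] The comet spiral and the curves $\Gamma_R$ with $R\ge \Ro_0(\omega)$. The threshold $\Ro_0$ decreases strictly to $\sqrt{3/2}$ as $\omega\to\infty$.
\item[Fast rotation, $\omega\ge\omega_*$] The comet spiral, the curves $\Gamma_R$ with $R\ge \Ro_0(\omega)$, and the curves $\Gamma_R$ with $0\le R\le\Ri_0(\omega)$. The threshold $\Ri_0$ increases strictly from $0$ at $\omega_*$ to $\sqrt{1/2}$ as $\omega\to\infty$.
\end{description}

This completes the list of embedded self-similar solutions in the plane. Similar thresholds describe the curves with at most $n$ double points, for every $n$. We characterize the thresholds and $\omega_*$ through an ODE and have no closed formulas for them. The two questions in \cite{hal} concern $\omega=4$, and they have opposite answers: the comet spiral is embedded and the symmetric curve $\Gamma_0$ is not.

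Altschuler, Altschuler, Angenent and Wu \cite{zoo} extended the classification to $\mathbf R^n$. They showed that an unbounded end of a rotating and shrinking curve is either asymptotic to a generalized logarithmic spiral or stays within bounded distance of the axis of rotation. They left open whether the second case occurs, apart from straight lines, and reported that preliminary matched asymptotics indicate that such \emph{exotic} solitons may exist. We know of no later proof. We show that they exist in $\mathbf R^3$ for every $\omega>0$, although we do not classify them.

Several ingredients come from earlier work. The value $2\sqrt2$ appears in \cite{hal} as the point where a sink changes from a spiral to a node. The curves with positive curvature are the travelling waves used by Angenent \cite{ang}. His Theorem 6.1 (see also \cite[Section 3.1]{lpt}) contains the uniqueness of the comet spiral, at least for small speeds, so we make no claim to that fact. Our barriers are of the kind used to find minimal speeds of travelling fronts \cite{hr}. The Lyapunov function in Section \ref{space} and the use of an isolating block there are taken from \cite{zoo}. The embedded curves found here have infinite length in a bounded set, so they fall outside the classification of ancient flows of finite entropy in \cite{cssz}.

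Section \ref{reduction} reduces the planar problem to a scalar ODE. Section \ref{avoid} finds the curves which avoid $S$, Section \ref{origin} locates $\omega_*$, and Section \ref{double} counts the double points. Section \ref{space}, which is independent of the others, treats space curves.

\section{Reduction to a scalar equation}
\label{reduction}

Let $X=re^{i\phi}$ be parametrized by arc length $s$, with $T=e^{i\theta}$, $N=iT$ and $k=\theta'$. Put $\tau=\langle X,T\rangle$ and $p=-\langle X,N\rangle$, so that $X=e^{i\theta}(\tau-ip)$. The normalized Equation \eqref{soliton} says that $k=\omega\tau+p$, and it is equivalent to the system
\begin{equation}
\label{system}
\left\{\begin{aligned}
\tau'&=1-(\omega\tau+p)p,\\
p'&=(\omega\tau+p)\tau.
\end{aligned}\right.
\end{equation}
A solution determines $X$ up to rotation. Reversing the orientation replaces $(\tau,p)(s)$ by $-(\tau,p)(-s)$. The fixed points $\pm(0,1)$ represent $S$.

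Until Section \ref{space}, a \emph{curve} is a complete solution other than $S$, and we identify curves which differ by a rotation or a reparametrization. A \emph{double point} is an unordered pair $s\ne s'$ with $X(s)=X(s')$. We use the following part of Halldorsson's classification.

\begin{thm}[{\cite[Theorem 4.1 and its proof]{hal}}]
\label{known}
Orient an end of a curve so that it corresponds to $s\to\infty$. Then either $(\tau,p)\to(0,1)$, or $\tau\to\infty$ and $r\to\infty$. A curve has at most one end of the second kind, and for every $\omega>0$ some curve has one.
\end{thm}

The variables of \cite{hal} are $x=k$ and $y=\tau-\omega p$. Since $(1+\omega^2)\tau=\omega x+y$, the statement $\tau\to\infty$ follows from Lemma 4.7 there.

We have $(r^2)'=2\tau$, and $\tau'=1-r^2$ wherever $\tau=0$. Hence the critical points of $r^2$ are strict minima inside $S$ and strict maxima outside $S$. No curve is tangent to $S$, because $\pm(0,1)$ are fixed points.

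For $R\in\mathbf R\setminus\{\pm1\}$, let $X_R$ be the solution with $(\tau,p,\theta)=(0,R,0)$ at $s=0$. Then
\begin{equation}
\label{reverse}
X_R(-s)=-X_{-R}(s),
\end{equation}
and for $R\ge0$ the map $X_R$ parametrizes $\Gamma_R$. If a bounded curve avoids $S$, then $r^2$ has exactly one critical point, so the curve is $\Gamma_R$ for exactly one $R\geq0$.

Now consider an arc on one side of $S$ along which $\tau\ne0$, oriented so that $r$ moves towards $1$. Let $\varepsilon=1$ inside $S$ and $\varepsilon=-1$ outside, and define $u>0$ and $\alpha\in(0,\pi)$ by
\[
r^2=1-2\varepsilon u,\qquad \tau=\varepsilon r\sin\alpha,\qquad p=r\cos\alpha.
\]
Thus $u<\frac12$ inside $S$, and $\phi=\theta+\varepsilon\alpha-\frac\pi2$. From \eqref{system} we get
\[
u'=-r\sin\alpha,\qquad \alpha'=\frac{2u\cos\alpha}{r}-\omega r\sin\alpha,\qquad \phi'=\frac{\cos\alpha}r.
\]
Taking $u$ as the independent variable gives
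\begin{equation}
\label{scalar}
\frac{d\alpha}{du}=\omega-h(u)\cot\alpha,\qquad h(u)=\frac{2u}{1-2\varepsilon u},
\end{equation}
and
\begin{equation}
\label{angle}
\frac{d\phi}{du}=-\frac{\cot\alpha}{r^2}.
\end{equation}
Conversely, each solution of \eqref{scalar} describes such an arc. Primes on functions of $u$ will denote derivatives with respect to $u$.

The right side of \eqref{scalar} is negative near $\alpha=0$ and positive near $\alpha=\pi$, locally uniformly in $u$. Therefore every solution extends to all smaller positive values of $u$. As $u\to0$, the arc either reaches $S$ transversally, in which case $0<\alpha(0+)<\pi$, or has infinite length. In the second case $\alpha(0+)=0$ by Theorem \ref{known}, and we call the solution \emph{trapped}. A solution which lies below a trapped solution is trapped.

The half $s>0$ of $X_R$ begins with an arc of this kind. It gives a solution $\alpha_R$ on $(0,U)$, where $U=\frac12|1-R^2|$, and $\alpha_R(U-)$ equals $0$, $\frac\pi2$ or $\pi$ according as $R$ is positive, zero or negative. By \eqref{reverse}, $\Gamma_R$ avoids $S$ if and only if both $\alpha_R$ and $\alpha_{-R}$ are trapped.

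\begin{lem}
\label{list}
The comet spiral is unique. Its unbounded end gives the only solution $\alpha_c$ of \eqref{scalar} defined on $(0,\infty)$, and every other maximal solution is some $\alpha_R$. On their common domains, the solutions inside $S$ decrease strictly with $R\in(-1,1)$, and the solutions outside $S$ satisfy
\[
\alpha_R<\alpha_{R'}<\alpha_c<\alpha_{-R'}<\alpha_{-R}\qquad\text{for }1<R<R'.
\]
\end{lem}
\begin{proof}
The difference $\Delta=\alpha_2-\alpha_1>0$ of two solutions satisfies
\begin{equation}
\label{gap}
\Delta'=h(\cot\alpha_1-\cot\alpha_2)\ge h\Delta.
\end{equation}
Outside $S$ we have $h\to1$ as $u\to\infty$. Since $\Delta<\pi$, at most one solution is defined on $(0,\infty)$. By Theorem \ref{known}, every unbounded end gives such a solution.

Any other maximal solution is defined on a bounded interval $(0,U)$. As $u\to U$, either $r\to0$ or $\alpha$ tends to $0$ or $\pi$. In each case $(\tau,p)$ tends to a point $(0,R)$ which is not a fixed point, so the solution is $\alpha_R$. Distinct solutions have disjoint graphs, and we read off their order at the right endpoint of the common domain.
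\end{proof}

We will use the following elementary fact several times.
\begin{equation}
\label{principle}
\text{If $f(U-)=0$ and $f'>0$ wherever $f\ge0$, then $f<0$ on $(0,U)$.}
\end{equation}

\begin{lem}
\label{omega}
For fixed $R$ and $u$, the value $\alpha_R(u)$ decreases strictly with $\omega$.
\end{lem}
\begin{proof}
Let $\alpha_1,\alpha_2$ correspond to $\omega_1<\omega_2$, and put $f=\alpha_2-\alpha_1$. Then $f'=\omega_2-\omega_1+h(\cot\alpha_1-\cot\alpha_2)$, so \eqref{principle} applies.
\end{proof}

\section{Curves which avoid the circle}
\label{avoid}

\begin{thm}
\label{avoidthm}
A curve which meets $S$ has infinitely many double points. If $\omega<2\sqrt2$, then every curve meets $S$.

If $\omega\ge2\sqrt2$, there are numbers $\Ri_\infty\in(-1,1)$ and $\Ro_\infty\in(1,\infty)$ such that the curves which avoid $S$ are exactly the following:

1) The comet spiral, which is embedded.

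2) The curves $\Gamma_R$ with $R\ge\Ro_\infty$.

3) The curves $\Gamma_R$ with $0\le R\le\Ri_\infty$. There are none if $\Ri_\infty<0$.

As functions of $\omega$, $\Ri_\infty$ increases strictly, $\Ro_\infty$ decreases strictly, and both tend to $1$ as $\omega\to\infty$.
\end{thm}

We prove this in four lemmas, beginning with the first assertion.

\begin{lem}
A curve which meets $S$ has infinitely many double points.
\end{lem}
\begin{proof}
The intersection is transversal, so a short piece of the curve is a graph $\phi=g(r)$ with $r$ near $1$. Along an end which converges to $S$ we have $r\to1$ and $\phi'=p/r^2\to1$. Hence $\phi(s)-g(r(s))$ is defined for large $s$ and tends to infinity. It therefore lies in $2\pi\mathbf Z$ for arbitrarily large $s$.
\end{proof}

Next we study the ends. With $q=p-1$, the linearization of \eqref{system} at $(0,1)$ is
\begin{equation}
\label{linear}
q'=\tau,\qquad q''+\omega q'+2q=0.
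\end{equation}
Hartman's theorem \cite{har} states that near a zero at which all eigenvalues have negative real part, the flow of a smooth vector field is conjugate to its linearization by a $C^1$ diffeomorphism. We may take the derivative of this diffeomorphism at the zero to be the identity. Consequently, every nonconstant solution which converges to $(0,1)$ satisfies
\begin{equation}
\label{asymp}
(\tau,p-1)=(q',q)+o(|q|+|q'|),\qquad \tfrac12(r^2-1)=q+o(|q|+|q'|)
\end{equation}
as $s\to\infty$, for a nonzero solution $q$ of \eqref{linear}. This correspondence is bijective, and $q$ depends continuously on the initial values.

If $\omega<2\sqrt2$, then $q$ is a damped oscillation, so $r-1$ changes sign and the curve meets $S$. For the rest of this section let $\omega\ge2\sqrt2$, and let $\lambda\le\sqrt2\le\Lambda$ be the roots of $t^2-\omega t+2$. Put
\[
E(t)=\begin{cases}e^{-\lambda t}&\text{if }\lambda<\Lambda,\\ te^{-\lambda t}&\text{if }\lambda=\Lambda.\end{cases}
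\]

\begin{lem}
\label{ends}
For each end which converges to $S$, the limit
\[
a=\lim_{s\to\infty}u/E(\theta)\in[0,\infty)
\]
exists and depends continuously on the initial values of $(\tau,p,\theta)$. Call the end \emph{slow} if $a>0$ and \emph{fast} if $a=0$.

1) The ratio $\alpha/u$ tends to $\lambda$ on slow ends and to $\Lambda$ on fast ends.

2) Consider two ends on the same side of $S$, with the first one slow, and compare them at equal values of $u$. As $u\to0$, the difference $\theta_1-\theta_2$ tends to $\lambda^{-1}\log(a_1/a_2)\in(-\infty,\infty]$.

3) On each side of $S$, exactly one solution $\alpha_f$ of \eqref{scalar} is fast. A solution is trapped if and only if it satisfies $\alpha\le\alpha_f$.
\end{lem}
\begin{proof}
In \eqref{asymp}, write $q=c_1E(s)+c_2e^{-\Lambda s}$. Since $k\to1$ exponentially, and locally uniformly in the initial values, $\theta(s)-s$ has a limit $\theta_\infty$ which depends continuously on them. Hence $a=|c_1|e^{\lambda\theta_\infty}$. Statement 1) follows from \eqref{asymp} because $\alpha\sim|\tau|$.

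The nonzero solutions with $c_1=0$ form two trajectories, one for each sign of $c_2$. This gives one fast solution on each side, and along it $u\sim be^{-\Lambda\theta}$ for some $b>0$.

For 2), take logarithms in $a_1E(\theta_1)\sim a_2E(\theta_2)$ or in $a_1E(\theta_1)\sim be^{-\Lambda\theta_2}$. In the first case $\theta_1/\theta_2\to1$, and the formula follows. In the second case we get $\lambda\theta_1=\Lambda\theta_2+O(1)$ if $\lambda<\Lambda$, and $\lambda(\theta_1-\theta_2)=\log\theta_1+O(1)$ if $\lambda=\Lambda$. Either way, $\theta_1-\theta_2\to\infty$.

Finally, suppose that a slow solution $\alpha_1$ lies above $\alpha_2=\alpha_f$. By \eqref{angle}, $\phi_1-\phi_2$ decreases as $u$ decreases to $0$, which contradicts 2). So $\alpha_f$ is the largest trapped solution.
\end{proof}

\begin{lem}
\label{barrier}
Let $\mu>0$, and suppose that $\omega\ge\mu+2/(\mu r^2)$ for $0<u\le u_1$. Then every solution with $\alpha(u_1)<\mu u_1$ is trapped.
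\end{lem}
\begin{proof}
We have $\cot\alpha<1/\alpha$ on $(0,\pi)$. So at a point where $\alpha=\mu u$, we get $\alpha'>\omega-2/(\mu r^2)\ge\mu$. Thus $\alpha-\mu u$ can cross zero only upwards, and $\alpha<\mu u$ on $(0,u_1]$.
\end{proof}

\begin{lem}
\label{fast}
The comet spiral avoids $S$ and is embedded. Outside $S$ we have $\alpha_f=\alpha_{-R}$ for some $R>1$.
\end{lem}
\begin{proof}
Outside $S$, Lemma \ref{barrier} applies with $\mu=\sqrt2$ and any $u_1$. Hence every solution defined at some $u_1>\pi/\sqrt2$ is trapped. In particular $\alpha_c$ is trapped, so $r$ is strictly monotone along the whole comet spiral. Also $\alpha_{-R}$ is trapped for large $R$, and the second statement follows from the order in Lemma \ref{list}.
\end{proof}

We now define the two numbers in the theorem by
\[
\alpha_f=\alpha_{-\Ri_\infty}\ \text{ inside }S,\qquad \alpha_f=\alpha_{-\Ro_\infty}\ \text{ outside }S.
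\]
For $R\ge0$ we have $\alpha_R\le\alpha_{-R}$, so $\Gamma_R$ avoids $S$ exactly when $\alpha_{-R}\le\alpha_f$. By Lemma \ref{list}, this gives 2) and 3) of the theorem.

Suppose that $\alpha_R$ is trapped for $\omega_1$, and let $\omega_2>\omega_1$. By Lemma \ref{omega}, it is trapped for $\omega_2$, with $\lim\alpha_R/u\le\Lambda(\omega_1)<\Lambda(\omega_2)$. Hence it is slow for $\omega_2$, which proves the strict monotonicity. Finally, fix $R>0$ with $R\ne1$ and take $\mu>\pi/U$. Lemma \ref{barrier} shows that $\alpha_{-R}$ is trapped for all large $\omega$. So both numbers tend to $1$, and Theorem \ref{avoidthm} is proved.

\section{The curve through the origin}
\label{origin}

\begin{thm}
\label{originthm}
There is a number $\omega_*$ with $4<\omega_*\le\frac{21}5$ such that $\Gamma_0$ is embedded if and only if $\omega\ge\omega_*$. Moreover, $\Ri_\infty$ is negative, zero or positive according as $\omega$ is less than, equal to or greater than $\omega_*$.
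\end{thm}

The two halves of $\Gamma_0$ differ by a rotation through $\pi$. So $\Gamma_0$ is embedded if $\alpha_0$ is trapped, and otherwise it has infinitely many double points. We test two values of $\omega$ with explicit barriers.

Put $t=r^2$ and $v=1-t=2u$. We regard $\alpha_0$ as a function of $v$, and $\psi=\frac\pi2-\alpha_0$ as a function of $t$. Then
\begin{equation}
\label{twoforms}
\frac{d\alpha_0}{dv}=\frac\omega2-\frac{v\cot\alpha_0}{2(1-v)},\qquad
2t\frac{d\psi}{dt}+(1-t)\tan\psi=\omega t,\qquad\psi(0+)=0.
\end{equation}
Since $\tan$ is increasing, $\psi$ lies below every supersolution of the second equation which vanishes at $0$, and above every such subsolution. We will also use
\begin{equation}
\label{cot}
1-\tfrac5{12}x^2\le x\cot x\le1-\tfrac13x^2\qquad\text{for }0<x\le\tfrac\pi2.
\end{equation}
This holds because $(1-x\cot x)/x^2$ is a power series in $x^2$ with positive coefficients, and so increases from $\frac13$ to $4/\pi^2<\frac5{12}$.

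\begin{lem}
If $\omega=4$, then $\alpha_0$ is not trapped.
\end{lem}
\begin{proof}
The function $g=\frac43t+\frac13t^2$ satisfies
\[
2tg'+(1-t)\tan g\ge2tg'+(1-t)g=4t+\tfrac13t^2(1-t)
\]
on $(0,\frac13]$. Hence $\psi(\frac13)\le\frac{13}{27}$, that is, $\alpha_0(\frac23)\ge\frac\pi2-\frac{13}{27}$.

Next let $\beta=v(12-v)/7$. It is a strict supersolution of the first equation in \eqref{twoforms} if $v\cot\beta>\frac47(1-v^2)$. By \eqref{cot}, it suffices that
\[
49-\tfrac5{12}v^2(12-v)^2-4(12-v)(1-v^2)=1+4v-12v^2+6v^3-\tfrac5{12}v^4>0.
\]
This polynomial is concave on $[0,\frac23]$ and takes the values $1$ and $\frac7{243}$ at the endpoints, so it is positive there.

If $\alpha_0$ were trapped, Lemma \ref{ends} would give $\lim\alpha_0/v\le\Lambda/2=1+\frac1{\sqrt2}<\frac{12}7$. Then $\alpha_0<\beta$ for small $v$, and hence on $(0,\frac23]$. But $\beta(\frac23)=\frac{68}{63}$, and $\frac{68}{63}+\frac{13}{27}=\frac{295}{189}<\frac\pi2$. This contradicts the first paragraph.
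\end{proof}

\begin{lem}
If $\omega=\frac{21}5$, then $\alpha_0$ is trapped.
\end{lem}
\begin{proof}
The function $g=\frac75t$ is a subsolution of the second equation in \eqref{twoforms} on $(0,\frac13]$, because $g\cot g\ge1-\frac{49}{60}t^2\ge1-t$. Hence $\alpha_0(\frac23)\le\frac\pi2-\frac7{15}<\frac{10}9$.

Let $\beta=mv$ with $m=(9-v)/5$, so that $\beta(\frac23)=\frac{10}9$. On $(0,\frac23]$ we have $m\ge\frac53$, and \eqref{cot} gives
\[
v\cot\beta\le\frac1m-\frac{mv^2}3\le\frac35-\frac59v^2<\frac{(1-v)(3+4v)}5.
\]
The last two expressions differ by $v(9-11v)/45$. The inequality says that $\beta$ is a strict subsolution of the first equation in \eqref{twoforms}. So $\alpha_0-\beta$ can cross zero only upwards, and $\alpha_0<\beta$ on $(0,\frac23]$.
\end{proof}

A transversal intersection with $S$ persists under small changes of $\omega$. Together with Lemma \ref{omega}, this shows that the set of $\omega$ for which $\alpha_0$ is trapped is a closed half-line $[\omega_*,\infty)$. The two lemmas give $4<\omega_*\le\frac{21}5$.

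Suppose that $\alpha_0$ is slow at $\omega_*$. Since $\lambda<\sqrt2$, for small $u_1$ we have
\[
\alpha_0(u_1)<\sqrt2\,u_1\qquad\text{and}\qquad\omega_*>\sqrt2+\frac{\sqrt2}{1-2u_1}.
\]
Both inequalities persist for $\omega$ slightly below $\omega_*$. Then $\alpha_0$ is trapped by Lemma \ref{barrier}, a contradiction. So $\alpha_0$ is fast at $\omega_*$, which means that $\Ri_\infty(\omega_*)=0$. Since $\Ri_\infty$ increases strictly, Theorem \ref{originthm} follows.

\section{Double points counted}
\label{double}

\begin{thm}
\label{doublethm}
For $\omega\ge2\sqrt2$ there is a sequence $\Ro_0>\Ro_1>\cdots$ with limit $\Ro_\infty$ such that, for $R>1$, the curve $\Gamma_R$ has at most $n$ double points if and only if $R\ge\Ro_n$.

For $\omega>\omega_*$ there is a sequence $0<\Ri_0<\Ri_1<\cdots$ with limit $\Ri_\infty$ such that, for $0\le R<1$, the curve $\Gamma_R$ has at most $n$ double points if and only if $R\le\Ri_n$.

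For $R_n=\Ro_n$ or $R_n=\Ri_n$, the quantity $|1-R_n^2|$ is a strictly decreasing function of $\omega$, and
\[
\lim_{\omega\to\infty}|1-R_n^2|=\frac1{2n+2}.
\]
\end{thm}

We also put $\Ri_0(\omega_*)=0$. A curve which avoids $S$ is proper as a map into $\mathbf C\setminus S$, so it is embedded as soon as it has no double points. Hence the case $n=0$, together with Theorems \ref{avoidthm} and \ref{originthm}, gives the list in the introduction.

By Theorem \ref{avoidthm}, we only need to consider curves $\Gamma_R$ which avoid $S$. Fix such a curve with $R>0$, and write $\alpha^\pm=\alpha_{\pm R}$. The point $X_R(0)$ divides the curve into two arms. Their polar angles $\phi^\pm$ are functions of $u\in(0,U]$, which we choose to agree at $U$. Put
\[
D=\phi^+-\phi^-,\qquad\Delta=\alpha^--\alpha^+,\qquad\Theta=D(0+).
\]
By \eqref{scalar} and \eqref{angle},
\begin{equation}
\label{Dprime}
-D'=\frac{\cot\alpha^+-\cot\alpha^-}{r^2}=\frac{\Delta'}{2u}>0,
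\end{equation}
so $\Theta\in(0,\infty]$ is well defined.

\begin{lem}
\label{count}
The curve $\Gamma_R$ has at most $n$ double points if and only if $\Theta\le2\pi(n+1)$. Moreover,
\begin{equation}
\label{identities}
\int_0^UD\,du=\frac\pi2\qquad\text{and}\qquad\Theta=\frac\pi{2U}+\int_0^U\frac{\Delta}{2u^2}\,du.
\end{equation}
\end{lem}
\begin{proof}
Since $r$ is strictly monotone on each arm, the double points correspond to the values $u\in(0,U)$ with $D(u)\in2\pi\mathbf Z$. The function $D$ maps $(0,U)$ bijectively onto $(0,\Theta)$, which proves the first statement.

Both arms are trapped, so $\Delta(0+)=0$, while $\Delta(U-)=\pi$. By \eqref{Dprime} and Tonelli's theorem,
\[
\int_0^UD\,du=\int_0^U-uD'\,du=\frac12\int_0^U\Delta'\,du=\frac\pi2.
\]
For the second identity, insert $\frac1{2u}=\frac1{2U}+\int_u^U\frac{dv}{2v^2}$ into $\Theta=\int_0^U\frac{\Delta'}{2u}\,du$.
\end{proof}

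The first identity says that the area between the arms, counted with multiplicity, is always half the area of the unit disc. It is the analogue of the formula for the area of a loop in \cite[Section 4]{hal}, and it is what makes $\Theta$ monotone.

\begin{lem}
\label{monotoneR}
As a function of $R$, the angle $\Theta$ is a decreasing homeomorphism from $(\Ro_\infty,\infty)$ onto $(0,\infty)$. If $\omega>\omega_*$, it is also an increasing homeomorphism from $(0,\Ri_\infty)$ onto $(\pi,\infty)$. At $R=\Ro_\infty$, and at $R=\Ri_\infty>0$, it is infinite.
\end{lem}
\begin{proof}
Let $\theta_R$ be the tangent angle of $X_R$, and let $a(R)$ be the coefficient from Lemma \ref{ends} of its end $s\to\infty$. By \eqref{reverse} and the relation $\phi=\theta+\varepsilon\alpha-\frac\pi2$, we have $D=\theta_R-\theta_{-R}+\varepsilon(\pi-\Delta)$. The arm $\alpha^+$ is slow, since $\alpha^+<\alpha^-\le\alpha_f$. Therefore
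\[
\Theta=\varepsilon\pi+\frac1\lambda\log\frac{a(R)}{a(-R)}.
\]
So $\Theta$ is continuous with values in $(0,\infty]$, and it is infinite exactly when $\alpha^-=\alpha_f$. If $\omega>\omega_*$, then $a(0)>0$, so $\Theta\to\pi$ as $R\to0$.

Next take two curves on the same side of $S$, with $U_1<U_2$ and with $\Theta_1$ and $\Theta_2$ finite. By Lemma \ref{list},
\begin{equation}
\label{nested}
\alpha_1^+<\alpha_2^+<\alpha_2^-<\alpha_1^-\qquad\text{on }(0,U_1).
\end{equation}
By \eqref{Dprime}, $D_1-D_2$ is strictly decreasing on $(0,U_1)$. If $\Theta_1\le\Theta_2$, it follows that $D_1<D_2$ there. Then $\int_0^{U_1}D_1\,du<\int_0^{U_2}D_2\,du$, which contradicts \eqref{identities}. Hence $\Theta$ decreases strictly with $U$.

It remains to let $R\to\infty$. By \eqref{gap}, we have $\Delta(u)\le\pi\exp(-\int_u^Uh)$, which tends to $0$ for each fixed $u$. By \eqref{nested}, $\Delta$ is bounded by $\Delta_1$ on $(0,U_1)$, and it is bounded by $\pi$ beyond $U_1$. Dominated convergence in \eqref{identities} gives $\Theta\to0$.
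\end{proof}

\begin{lem}
\label{monotoneomega}
Fix $R>0$ with $R\neq1$. On the set of $\omega$ for which $\Gamma_R$ avoids $S$, the angle $\Theta$ decreases strictly, and $\Theta\to\pi/|1-R^2|$ as $\omega\to\infty$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}
\label{sum}
\alpha^++\alpha^-<\pi.
\end{equation}
The function $f=\alpha^++\alpha^--\pi$ satisfies
\[
f'=2\omega-h\,\frac{\sin(\alpha^++\alpha^-)}{\sin\alpha^+\sin\alpha^-},
\]
which is positive where $f\ge0$. So \eqref{sum} follows from \eqref{principle}.

Now let the subscripts $1$ and $2$ refer to $\omega_1<\omega_2$. By Lemma \ref{omega}, the differences $\delta^\pm=\alpha_1^\pm-\alpha_2^\pm$ are positive. Put $f=\Delta_2-\Delta_1=\delta^+-\delta^-$. Then $f(U-)=0$ and
\[
f'=h\left(\int_{\alpha_2^+}^{\alpha_1^+}\frac{dx}{\sin^2x}-\int_{\alpha_2^-}^{\alpha_1^-}\frac{dx}{\sin^2x}\right).
\]
Consider a point where $f\ge0$, and put $\delta=\delta^-\le\delta^+$. There $f'\ge h\,(F(m^+)-F(m^-))$, where
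\[
F(m)=\int_{m-\delta/2}^{m+\delta/2}\frac{dx}{\sin^2x},\qquad m^\pm=\alpha_2^\pm+\frac\delta2.
\]
We have $m^+<m^-$, and \eqref{sum} gives $m^++m^-=\alpha_2^++\alpha_1^-<\alpha_1^++\alpha_1^-<\pi$. Thus $m^-$ lies strictly between $m^+$ and $\pi-m^+$. The function $F$ is strictly convex and symmetric about $\frac\pi2$, so $F(m^+)>F(m^-)$ and $f'>0$. By \eqref{principle}, $\Delta_2<\Delta_1$.

The solution $\alpha^-$ is slow for $\omega_2$, as shown at the end of Section \ref{avoid}. So $\Theta_2$ is finite, and \eqref{identities} gives $\Theta_2<\Theta_1$.

For the limit, fix $u<U$ and $\delta\in(0,\frac\pi2)$. Let $\omega$ be so large that $\omega-h(U)\cot\delta>\pi/(U-u)$. If $\alpha^-(u)\ge\delta$, then \eqref{scalar} forces $(\alpha^-)'>\pi/(U-u)$ on $[u,U)$, which is impossible. Hence $\alpha^-$, and with it $\Delta$, decreases to $0$ pointwise as $\omega\to\infty$. Dominated convergence in \eqref{identities} gives $\Theta\to\pi/(2U)$.
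\end{proof}

On each side of $S$, let $R_n$ be the unique value of $R$ with $\Theta=2\pi(n+1)$. Lemmas \ref{count} and \ref{monotoneR} give the first two statements of Theorem \ref{doublethm}. By Lemma \ref{monotoneomega}, $|1-R_n^2|$ decreases strictly with $\omega$, and by \eqref{identities} it exceeds $1/(2n+2)$. If $|1-R^2|>1/(2n+2)$, then $\Theta<2\pi(n+1)$ for large $\omega$, and so $|1-R_n^2|<|1-R^2|$. This gives the limit and completes the proof.

\section{Space curves which rotate and shrink}
\label{space}

Write points of $\mathbf R^3=\mathbf C\times\mathbf R$ as $C=(w,z)$, and put $JC=(iw,0)$. A curve parametrized by arc length, with tangent $T=C'$, shrinks and rotates about the $z$-axis if
\begin{equation}
\label{spaceeq}
C''=(-C+\omega JC)^\perp,
\end{equation}
where $\perp$ denotes the part orthogonal to $T$. This equation defines a complete flow on $\mathbf R^3\times\mathbf S^2$. We regard $S$ as the unit circle in the plane $z=0$.

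\begin{thm}
\label{exotic}
For every $\omega>0$ there is a solution of \eqref{spaceeq} which lies in the solid cylinder $|w|\le2+\frac{\pi}{2\min(1,\omega)}$, converges to $S$ as $s\to-\infty$, and satisfies
\[
\limsup_{s\to\infty}z=\infty,\qquad\liminf_{s\to\infty}z=-\infty.
\]
Its unbounded end accumulates on the whole axis and has unbounded curvature.
\end{thm}

A nonzero skew-symmetric matrix with nontrivial kernel acts as $\omega J$ on some three-dimensional subspace. So exotic solitons exist in $\mathbf R^n$ for every nontrivial rotation which has an axis.

We will obtain the curve as a limit of solutions which leave the cylinder at greater and greater heights. Put
\[
\rho=|w|,\qquad Q+iP=\bar ww',\qquad\eta=\langle C,T\rangle-\omega P.
\]
Then $Q=\rho\rho'$ and $P=\langle JC,T\rangle$, and \eqref{spaceeq} reads
\begin{equation}
\label{components}
w''=(i\omega-1)w+\eta w',\qquad z''=-z+\eta z'.
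\end{equation}
It follows that
\begin{equation}
\label{QP}
Q'=|w'|^2-\rho^2+\eta Q,\qquad P'=\omega\rho^2+\eta P.
\end{equation}
The function $V=Pe^{-|C|^2/2}$ satisfies
\[
|V|\le\rho\, e^{-|C|^2/2},\qquad V'=\omega(\rho^2-P^2)e^{-|C|^2/2}\ge0.
\]

\begin{lem}
\label{lasalle}
Every limit point of $(C,T)$ as $s\to\infty$ or $s\to-\infty$ lies on a solution which parametrizes either the axis, where $V=0$, or $S$, where $|V|=e^{-1/2}$. If $V<0$ somewhere, then $C$ converges to $S$ and $V\to-e^{-1/2}$ as $s\to-\infty$.
\end{lem}
\begin{proof}
Since $V$ is monotone, it is constant on the solution through a limit point, so $|P|=\rho$ along that solution. If $w\equiv0$, the solution is the axis. Otherwise $T=\pm JC/\rho$ on an interval, so the solution is a horizontal circle about the axis. Then \eqref{spaceeq} becomes $C''=-C$, which forces $z=0$ and $\rho=1$.

If $V(s_0)<0$, then $|V|\ge|V(s_0)|$ for $s\le s_0$. So $C$ is bounded there, and no limit point as $s\to-\infty$ lies on the axis.
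\end{proof}

\begin{lem}
\label{wazewski}
Through every point with $\rho>1$ there is a solution with $P<0$ for all $s$.
\end{lem}
\begin{proof}
We use Wa\.zewski's argument. Let $W=\{\rho>1,\ Q\ge0,\ P\le0\}$. Express $T$ in the orthonormal frame $(e_\rho,e_\phi,e_z)$ of cylindrical coordinates. The fibre of $W$ over any point is then the same closed lune $\{T_\rho\ge0,\ T_\phi\le0\}\subset\mathbf S^2$, which is a topological disc.

Since $\rho$ is nondecreasing in $W$, a solution can leave $W$ only at a point where $Q=0$ or $P=0$. By \eqref{QP}, we have $Q'<0$ in the first case and $P'>0$ in the second. So at every such point the solution leaves $W$ immediately.

Suppose that all solutions which start in the fibre over the given point leave $W$. Then the exit time is continuous on the fibre and vanishes on its boundary. The value of $T$ at the exit time, expressed in the frame, defines a retraction of the lune onto its boundary, which is impossible. Hence some solution stays in $W$ for all $s\ge0$, and it has $P<0$ there. Since $V$ is nondecreasing, $P<0$ for $s\le0$ as well.
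\end{proof}

Put $m=\min(1,\omega)$ and $L=2+\frac\pi{2m}$.

\begin{lem}
\label{noreturn}
If $P<0$ for all $s$ and $\rho(s_0)\ge L$, then $\rho$ is strictly increasing on $[s_0,\infty)$.
\end{lem}
\begin{proof}
It suffices to show that $Q>0$ wherever $\rho\ge L$. Suppose that $Q(s_0)\le0$. On $[s_0,s_0+1]$ we have $\rho\ge L-1>1$. Hence $Q'<0$ at the zeros of $Q$, and $Q$ stays nonpositive. The argument $\beta$ of $Q+iP$ therefore stays in $(-\pi,-\frac\pi2]$. On the other hand, \eqref{QP} and $Q^2+P^2\le\rho^2$ give
\[
\beta'=\frac{\omega\rho^2Q+(\rho^2-|w'|^2)P}{Q^2+P^2}\le-\frac{m(\rho^2-1)}{\sqrt{Q^2+P^2}}\le-m\Big(\rho-\frac1\rho\Big)<-m(L-2)=-\frac\pi2
\]
on this interval of length $1$. This is a contradiction.
\end{proof}

\begin{lem}
\label{limitcurve}
There is a solution with $\rho\le L$ and $V\le0$ for all $s$, and with $V(0)=-\frac12$.
\end{lem}
\begin{proof}
Let $C_n$ be a solution from Lemma \ref{wazewski} through the point $(L,n)$, and let $s_n$ be the time at which it passes that point. There we have $|V|\le Le^{-L^2/2}<\frac12$, whereas $V\to-e^{-1/2}<-\frac12$ as $s\to-\infty$. So we can shift $s$ to make $V=-\frac12$ at $s=0$, with $s_n>0$.

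The set $\{V=-\frac12\}$ is compact, and the curves have unit speed. Hence $s_n\to\infty$, and a subsequence of the $C_n$ converges locally smoothly to a solution $C$ with $V(0)=-\frac12$ and $V\le0$.

Suppose that $\rho(s_*)>L$ for this solution. For large $n$ in the subsequence we then have $\rho_n(s_*)>L$ and $s_n>s_*$. By Lemma \ref{noreturn}, $\rho_n(s_n)>L$, which contradicts the choice of $C_n$.
\end{proof}

From now on let $C$ be this solution. By Lemma \ref{lasalle}, it converges to $S$ as $s\to-\infty$. For $s\ge0$ we have $|V|\le\frac12$, so every limit point as $s\to\infty$ lies on the axis with $T=\pm e_z$. The set of limit points is invariant under the flow. If $C$ were bounded for $s\ge0$, this set would be nonempty and compact, yet it would contain the whole axis. So $z$ is unbounded as $s\to\infty$.

\begin{lem}
\label{returns}
The function $z$ has arbitrarily large zeros.
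\end{lem}
\begin{proof}
Suppose not. After a reflection we may assume that $z>0$ for large $s$. By \eqref{components}, every critical point of $z$ in this range is a strict maximum. Since $z$ is unbounded, it follows that eventually $z'>0$ and that $z\to\infty$. Regard $w$ as a function of $z$, and denote $d/dz$ by a dot. With $G=z\dot w-(1-i\omega)w$, the equations \eqref{components} give
\[
\ddot w=(1+|\dot w|^2)G,\qquad\dot G=z(1+|\dot w|^2)G+i\omega\dot w.
\]
Fix a large $z_0$, and put $M=\sup_{z\ge z_0}|w|\le L$ and $c=|1-i\omega|$.

Where $\dot w\ne0$ we have $\frac d{dz}\arctan|\dot w|\ge z|\dot w|-cM$. If the right side were positive at some $z\ge z_0$, it would increase from then on, and $\arctan|\dot w|$ would be unbounded. Hence $|\dot w|\le cM/z$, and in particular $G$ is bounded.

In the same way, where $G\ne0$ we have $\frac d{dz}|G|\ge z|G|-\omega cM/z$. If the right side were ever positive, $G$ would be unbounded. Hence $|G|\le\omega cM/z^2$.

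Finally, $\frac d{dz}(z^{i\omega-1}w)=z^{i\omega-2}G$, and $z^{i\omega-1}w\to0$ as $z\to\infty$. Integrating from $z$ to $\infty$ gives $|w|\le\omega cM/(3z^2)$ for $z\ge z_0$. If $3z_0^2>\omega c$, this forces $M=0$. Then $C$ is the axis, which contradicts $V(0)=-\frac12$.
\end{proof}

At the zeros of $z$ we have $|C|\le L$. So the set of limit points as $s\to\infty$ is nonempty, and by invariance it contains the whole axis. In particular, $z$ is unbounded both above and below, and it has arbitrarily high local maxima. At these maxima, \eqref{components} gives $|C''|\ge|z''|=|z|$, so the curvature is unbounded. This proves Theorem \ref{exotic}.

\end{document}
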